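# Precompact reflexive groups from symmetric matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every pseudocompact abelian group without infinite compact subsets is Pontryagin reflexive, and that infinite groups of this kind exist. The criterion follows from one unbounded continuous function. The example is generated, modulo 2, by the rows of the matrix "$i\in j$ or $j\in i$" on the hereditarily countable sets. We also give direct proofs of the companion results on non-pseudocompact examples, quotients and countably compact examples.

## 1. Introduction

All groups are abelian and Hausdorff. A group is *precompact* if it is a subgroup of a compact group, and *pseudocompact* if every continuous real function on it is bounded. Write $G^\wedge$ for the group of continuous characters of $G$ with the compact-open topology, and $G^\wedge_p$ for the same group with the pointwise topology. The group $G$ is *reflexive* if evaluation $G\to G^{\wedge\wedge}$ is a topological isomorphism.

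Chasco and Martín-Peinador [4] asked whether every precompact reflexive group is compact. The answer is no, by the main theorem of Ardanza-Trevijano, Chasco, Domínguez and Tkachenko [1], obtained independently by Galindo and Macario [10].

**Theorem A.** *Every pseudocompact group without infinite compact subsets is reflexive, and there is an infinite such group. In particular, precompact noncompact reflexive groups exist.*

The other principal results of [1] are as follows.

**Theorem B.**

1. *There is a precompact reflexive group that is not pseudocompact.*
2. *Every pseudocompact group is topologically isomorphic to $H/L$, where $H$ and its closed subgroup $L$ are pseudocompact and reflexive. Moreover, every homomorphism from a countable subgroup of $H$ to the circle extends to a continuous character of $H$.*
3. *There is a countably compact noncompact reflexive group.*

In [1], part 3 assumes Martin's Axiom and gives a group of cardinality $\mathfrak c$. Galindo, Recoder-Núñez and Tkachenko [11] proved part 3 in ZFC. We use their example, which is larger.

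### Previous proofs

The difficulty in the criterion is to show that $G^\wedge_p$ has no infinite compact subsets when $G$ is pseudocompact.

- In [1] this is quoted from Hernández and Macario [13].
- In [10] it is deduced from a duality theorem of [13] and van Douwen's theorem on closures in Bohr compactifications.
- Bruguera and Tkachenko [2] give the most elementary earlier proof that I know. They use open homomorphisms onto metrizable groups to show that countable subsets of $G^\wedge_p$ have countable closures. They then extract a convergent sequence and exclude it by a Baire category theorem on equicontinuity.
- Ferrer, Hernández, Sepúlveda and Trigos-Arrieta [8] extend the criterion to all precompact Baire groups, using scattered spaces, irreducible maps and independent sets. That extension is not reproved here.

The examples need separate work. The paper [1] imports a construction of Tkachenko [14] for Theorem A, and one of Dikranjan and Tkachenko [7] for Theorem B(2). The paper [10] modifies $G_\delta$-dense sets so that countable subgroups acquire their Bohr topology. Tkachenko [15] constructed self-dual pseudocompact Boolean groups. Ferrer, Hernández and Tkachenko [9] obtained a precompact reflexive group of the first category, starting from a quotient theorem like B(2).

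### What is new

The contribution is the proofs. There are two simplifications.

1. The key step (Proposition 4) is proved by one recursion that produces an unbounded continuous function. It needs no Bohr topology, Baire category, Haar measure, metrizable quotients or reduction to convergent sequences.
2. The example is given by a formula. Because its matrix is symmetric, Proposition 4 excludes infinite compact sets from the group and its dual at once. Only pseudocompactness remains to be checked.

A submatrix gives B(1), with an example that is both self-dual and of the first category. A circle-valued version gives B(2). Sections 2–4 contain the whole proof of Theorem A. Everything is in ZFC.

## 2. Preliminaries

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb Z_2=\{0,\frac12\}\subset\mathbb T$. Let $\|t\|$ be the distance from $t$ to $0$ in $\mathbb T$. If $\|t\|<\frac14$, then $\|2t\|=2\|t\|$. Hence a character with $\|\chi\|<\frac14$ everywhere is zero. "Countable" includes finite.

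Besides elementary topology and algebra, we use three classical facts, which also underlie the earlier proofs.

- The topology of a precompact group is induced by its continuous characters (Peter–Weyl).
- Every continuous character of a closed subgroup of $\mathbb T^n$ is an integer combination of the coordinates.
- Pseudocompact groups are precompact [6, Theorem 1.1]. In particular, finitely many translates of any nonempty open set cover such a group.

The next two lemmas are standard; see Comfort and Ross [5].

**Lemma 1.** *If the topology of $G$ is induced by a group $\Gamma$ of characters, then every continuous character $\chi$ of $G$ lies in $\Gamma$.*

*Proof.* Choose $\varphi=(\gamma_1,\dots,\gamma_n)$ with $\gamma_i\in\Gamma$, and a neighbourhood $W$ of $0$ in $\mathbb T^n$, such that $\|\chi\|<\frac14$ on $\varphi^{-1}(W)$. If $\varphi(x),2\varphi(x),\dots,2^k\varphi(x)\in W$, then $\|\chi(x)\|<2^{-k-2}$. Thus $\chi$ factors through a continuous character of $\varphi(G)$. That character extends to $\overline{\varphi(G)}$ by uniform continuity, so it is an integer combination of the coordinates. ∎

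**Lemma 2.** *If $G$ is precompact and neither $G$ nor $G^\wedge_p$ has an infinite compact subset, then $G$ is reflexive.*

*Proof.* Both $G^\wedge$ and $G^{\wedge\wedge}$ carry the pointwise topology. Evaluation is onto by Lemma 1 applied to $G^\wedge_p$. It is a topological embedding because characters induce the topology of $G$. ∎

We also need a familiar test for pseudocompactness. Theorem A uses only the case $X=\{0\}$.

**Lemma 3.** *Let $X$ be a pseudocompact group and let $S$ be $\mathbb Z_2$ or $\mathbb T$. If $Y\subseteq X\times S^I$ projects onto $X\times S^C$ for every countable $C\subseteq I$, then $Y$ is pseudocompact.*

*Proof.* Suppose $f\colon Y\to\mathbb R$ is continuous and unbounded. Choose nonempty basic open sets $O_n=U_n\times W_n$ with $|f|>n$ on $O_n\cap Y$. Together, the $W_n$ restrict only a countable set $C$ of coordinates.

The sequence $(U_n)$ fails to be locally finite at some $x\in X$, since otherwise a sum of bump functions would be continuous and unbounded on $X$. By compactness of $S^I$ and the tube lemma, there is $z\in\{x\}\times S^I$ whose every neighbourhood meets $O_n$ for infinitely many $n$.

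Changing the coordinates of $z$ in $I\setminus C$ preserves this property, so we may take $z\in Y$. Since $Y$ is dense, every neighbourhood of $z$ meets $O_n\cap Y$ for infinitely many $n$. This contradicts the continuity of $f$ at $z$. ∎

## 3. The criterion

The following is a double-limit argument in the spirit of Grothendieck [12].

**Proposition 4.** *If $G$ is pseudocompact, then every compact subset of $G^\wedge_p$ is finite.*

*Proof.* Put $\delta=\frac1{12}$. We first observe:

$(*)$ *For each nonempty open $U\subseteq G$, only finitely many characters satisfy $\|\chi\|\le\delta$ on $U$.*

Indeed, write $G=F+U$ with $F$ finite. Among infinitely many such characters, two distinct ones would differ by less than $\delta$ on $F$, by the pigeonhole principle. They would then differ by less than $3\delta=\frac14$ on $G$, and so be equal.

Suppose $K\subseteq G^\wedge_p$ is infinite and compact. After a translation, $0$ is an accumulation point of $K$. Put $U_1=G$. Given a nonempty open set $U_n$, pick $x_n\in U_n$. Infinitely many $\chi\in K$ satisfy $\|\chi(x_k)\|<1/n$ for all $k\le n$. By $(*)$, we can choose one of them, $\chi_n$, for which
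$$U_{n+1}=\{x\in U_n:\|\chi_n(x)\|>\delta\}$$
is nonempty.

Let $\psi\in K$ be a cluster point of $(\chi_n)$, and define a continuous function on $G$ by
$$f(x)=\|\psi(x)\|+\sum_{n\ge1}2^{-n}\max\{0,\ \delta-\|\chi_n(x)\|\}.$$
This function has no zero: if the sum vanishes at $x$, then $\|\chi_n(x)\|\ge\delta$ for all $n$, so $\|\psi(x)\|\ge\delta$.

On the other hand, $\psi(x_k)=0$ because $\lim_n\chi_n(x_k)=0$. The terms with $n<k$ vanish at $x_k$ because $x_k\in U_{n+1}$. Hence $f(x_k)\le2^{1-k}\delta$. So $1/f$ is continuous and unbounded, a contradiction. ∎

Proposition 4 and Lemma 2 prove the first assertion of Theorem A.

## 4. The example

Let $M\colon I\times I\to\mathbb T$ be a symmetric matrix. Its *row group* is the subgroup of $\mathbb T^I$ generated algebraically by the rows $r_i=M(i,\cdot)$, with the subspace topology.

**Lemma 5.** *The row group $P$ of a symmetric matrix is topologically isomorphic to $P^\wedge_p$. If $P$ is pseudocompact, then it has no infinite compact subsets and is reflexive.*

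*Proof.* For finite integer combinations $x=\sum a_ir_i$ and $y=\sum b_jr_j$, put
$$\langle x,y\rangle=\sum_i a_i\,y(i)=\sum_j b_j\,x(j).$$
The two sums agree by symmetry, so their value depends only on $x$ and $y$.

The characters $\langle x,\cdot\rangle$ are exactly the integer combinations of the coordinates. By Lemma 1, the homomorphism $x\mapsto\langle x,\cdot\rangle$ therefore maps $P$ onto $P^\wedge_p$. It is a homeomorphism because $\langle x,r_j\rangle=x(j)$ and pointwise convergence of characters can be tested on generators.

The second assertion now follows from Proposition 4 and Lemma 2. ∎

Let $I$ be the set of hereditarily countable sets. Explicitly, $I=\bigcup_{\alpha<\omega_1}I_\alpha$, where $I_\alpha$ consists of the countable subsets of $\bigcup_{\beta<\alpha}I_\beta$. The elements of $I$ are exactly the countable subsets of $I$. Define
$$M(i,j)=\begin{cases}\frac12&\text{if }i\in j\text{ or }j\in i,\\[2pt]0&\text{otherwise.}\end{cases}$$
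This is an uncountable version of the well-known membership model of the Rado graph; see [3].

Let $A\subseteq C\subseteq I$ with $C$ countable, and put $i=A\cup\{C\}\in I$. For $j\in C$ we have $j\ne C$ and $i\notin j$, since the Axiom of Foundation forbids $C\in C$ and $i\in j\in C\in i$. Hence
$$r_{A\cup\{C\}}\ \text{ equals }\tfrac12\text{ on }A\text{ and }0\text{ on }C\setminus A.\tag{1}$$

So the row group $P\subseteq\mathbb Z_2^I$ projects onto every countable subproduct. It is therefore infinite, and it is pseudocompact by Lemma 3. By Lemma 5 it is reflexive and has no infinite compact subsets. In particular, it is not compact. **This proves Theorem A.** ∎

## 5. Proof of Theorem B

### 5.1. A non-pseudocompact example

We pass to a submatrix of $M$. The use of density zero and a triangular system follows [9, Theorem 2.3].

Put $e_n=\{n\}\in I$ for $n\ge1$, where $n$ is a finite ordinal. Call $A\subseteq I$ *thin* if $\{n:e_n\in A\}$ has asymptotic density zero. Finite sets and finite unions of thin sets are thin, and every infinite subset of $I$ has an infinite thin subset.

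Let $J$ be the set of thin members of $I$; it contains every $e_n$. Let $Q\subseteq\mathbb Z_2^J$ be the row group of $M|_{J\times J}$, whose rows we again denote by $r_i$. It has two properties.

- **(i)** Every element of $Q$ has thin support. Indeed, $r_i(e_n)\ne0$ only if $e_n\in i$ or $i=n$.
- **(ii)** If $C\subseteq J$ is countable, every function $C\to\mathbb Z_2$ with thin support $A$ extends to an element of $Q$. This follows from (1), since $A\cup\{C\}\in J$.

The continuous function $x\mapsto\sum_n2^{-n}\|x(e_n)-\frac12\|$ is positive on $Q$ by (i), and has infimum $0$ by (ii). So $Q$ is not pseudocompact.

Suppose $K\subseteq Q$ is infinite and compact. For each $x\in Q$, fix a finite set $s(x)\subseteq J$ with $x=\sum_{j\in s(x)}r_j$. The set $\bigcup_{x\in K}s(x)$ is infinite, so we can choose
$$x_n\in K,\qquad j_n\in s(x_n)\setminus\bigcup_{m<n}s(x_m).$$
Passing to a subsequence, assume that $A=\{j_n:n\ge1\}$ is thin. Let $x\in K$ be a cluster point of $(x_n)$. Dropping finitely many terms, assume also that $A\cap s(x)=\emptyset$.

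Define $p\colon J\to\mathbb Z_2$ to be zero off $A$, and choose the values $p(j_n)$ successively so that
$$\sum_{j\in s(x_n)}p(j)=\tfrac12\quad\text{for every }n.$$
This is possible because $s(x_n)$ contains $j_n$ but no later $j_m$. By (ii), some $y\in Q$ agrees with $p$ on $s(x)\cup\bigcup_ns(x_n)$. The continuous character $\langle y,\cdot\rangle$ equals $\frac12$ at every $x_n$ and $0$ at $x$, a contradiction.

Thus $Q\cong Q^\wedge_p$ has no infinite compact subsets. Hence $Q\cong Q^\wedge$, and $Q$ is reflexive by Lemma 2. ∎

The group $Q$ is also of the first category. By (i), it is the union over $m$ of the closed sets
$$\{x:\text{for all }n\ge m,\text{ at most half of }x(e_1),\dots,x(e_n)\text{ are nonzero}\},$$
and these have empty interior by (ii).

### 5.2. Quotients

Let $G$ be pseudocompact. For $\alpha<\omega_1$, let $\Lambda_\alpha$ be the set of all triples $i=(\alpha,g_i,p_i)$, where $g_i\in G$ and $p_i$ is a function from a countable subset of $\bigcup_{\beta<\alpha}\Lambda_\beta$ to $\mathbb T$. Put $\Lambda=\bigcup_\alpha\Lambda_\alpha$ and extend each $p_i$ by zero to $\Lambda$. Let $P$ now be the row group of the symmetric matrix
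$$M(i,j)=p_i(j)+p_j(i).$$

Given $g\in G$, a countable $C\subseteq\Lambda$ and $p\colon C\to\mathbb T$, choose $\alpha$ above the first entries of all members of $C$. The index $i=(\alpha,g,p)$ satisfies
$$g_i=g,\qquad r_i(j)=r_j(i)=p(j)\quad\text{for all }j\in C.\tag{2}$$

The rows are independent over $\mathbb Z$. Indeed, by (2), a finite relation $\sum a_jr_j=0$ gives $\sum a_jp(j)=0$ for every $p$, so all $a_j$ vanish. Hence there is a homomorphism $q\colon P\to G$ with $q(r_i)=g_i$. Put
$$H=\{(q(x),x):x\in P\}\subseteq G\times\mathbb T^\Lambda,\qquad L=H\cap(\{0\}\times\mathbb T^\Lambda).$$

By (2) and Lemma 3, the groups $P$, $H$ and $L$ are pseudocompact. By Lemma 5, $P$ has no infinite compact subsets. Neither do $H$ and $L$, since they inject continuously into $P$. So both are reflexive by Theorem A.

The projection $H\to G$ is continuous and has kernel $L$. By (2), it maps $H\cap(U\times W)$ onto $U$ whenever $U\subseteq G$ is open and $W$ is a nonempty basic open subset of $\mathbb T^\Lambda$. It is therefore open and onto, and $H/L\cong G$.

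Finally, a countable subgroup $E\subseteq H$ lies in the group generated by $\{(g_j,r_j):j\in C\}$ for some countable $C$. Any homomorphism $h\colon E\to\mathbb T$ extends to that group, because $\mathbb T$ is divisible. Apply (2) with $p(j)=h(g_j,r_j)$. The $i$th coordinate is then a continuous character of $H$ extending $h$. ∎

### 5.3. A countably compact example

The example comes from [11]. We verify it by the triangular argument of §5.1, continued for $\omega_1$ steps.

Let $B=\mathbb Z_2^{\omega_1}$ as an abstract group. For $\alpha<\omega_1$, put
$$B_\alpha=\{b\in B:b|_\alpha=0\},\qquad D_\alpha=\{\chi\in\operatorname{Hom}(B,\mathbb Z_2):\chi|_{B_\alpha}=0\}.$$
Thus $\chi\in D_\alpha$ means that $\chi(b)$ depends only on $b|_\alpha$. Give $D=\bigcup_\alpha D_\alpha$ the pointwise topology. The $D_\alpha$ form a strictly increasing chain of compact groups. Every countable subset of $D$ lies in one of them, so $D$ is countably compact.

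*Claim. Every compact $K\subseteq D$ lies in some $D_\alpha$.*

Suppose not. Choose recursively a strictly increasing sequence $(\alpha_\xi)_{\xi<\omega_1}$ of countable ordinals and characters
$$\chi_\xi\in K\cap(D_{\alpha_{\xi+1}}\setminus D_{\alpha_\xi}).$$
There is $b_\xi\in B$, supported in the block $[\alpha_\xi,\alpha_{\xi+1})$, with $\chi_\xi(b_\xi)=\frac12$. The net $(\chi_\xi)$ has a cluster point $\psi\in K$, and $\psi\in D_{\alpha_\eta}$ for some $\eta$.

Define $b\in B$ to be zero outside the blocks with $\xi\ge\eta$. On these blocks, in increasing order, let $b$ agree with either $0$ or $b_\xi$, whichever makes $\chi_\xi(b)=\frac12$. Later choices do not change this value. Then $\chi_\xi(b)=\frac12$ for all $\xi\ge\eta$, whereas $\psi(b)=0$. This contradiction proves the claim.

In particular, $D$ is not compact. By Lemma 1, evaluation identifies $D^\wedge$ with $B$; it is injective because $D$ contains the coordinate maps. The annihilator of $D_\alpha$ is $B_\alpha$, so by the claim the $B_\alpha$ form a base at $0$ in $D^\wedge$. Hence the continuous characters of $D^\wedge$ are exactly the members of $D$.

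Countable intersections of open sets are open in $D^\wedge$. Its countable subsets are therefore closed and discrete, and its compact subsets are finite. So $D^{\wedge\wedge}$ carries the pointwise topology, and evaluation $D\to D^{\wedge\wedge}$ is a topological isomorphism. ∎

## References

1. S. Ardanza-Trevijano, M. J. Chasco, X. Domínguez, M. G. Tkachenko, *Precompact noncompact reflexive abelian groups*, Forum Math. 24 (2012), 289–302; arXiv:1001.4895.
2. M. Bruguera, M. Tkachenko, *Pontryagin duality in the class of precompact Abelian groups and the Baire property*, J. Pure Appl. Algebra 216 (2012), 2636–2647; arXiv:1101.4504.
3. P. J. Cameron, *The random graph*, arXiv:1301.7544.
4. M. J. Chasco, E. Martín-Peinador, *An approach to duality on abelian precompact groups*, J. Group Theory 11 (2008), 635–643.
5. W. W. Comfort, K. A. Ross, *Topologies induced by groups of characters*, Fund. Math. 55 (1964), 283–291.
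6. W. W. Comfort, K. A. Ross, *Pseudocompactness and uniform continuity in topological groups*, Pacific J. Math. 16 (1966), 483–496.
7. D. Dikranjan, M. Tkachenko, *Sequential completeness of quotient groups*, Bull. Austral. Math. Soc. 61 (2000), 129–150.
8. M. Ferrer, S. Hernández, I. Sepúlveda, F. J. Trigos-Arrieta, *The Baire property and precompact duality*, arXiv:2405.02624.
9. M. V. Ferrer, S. Hernández, M. Tkachenko, *On convergent sequences in dual groups*, RACSAM 114 (2020), article 71; arXiv:1908.03415.
10. J. Galindo, S. Macario, *Pseudocompact group topologies with no infinite compact subsets*, J. Pure Appl. Algebra 215 (2011), 655–663; arXiv:0812.5033.
11. J. Galindo, L. Recoder-Núñez, M. Tkachenko, *Nondiscrete P-groups can be reflexive*, Topology Appl. 158 (2011), 194–203; arXiv:1002.4730.
12. A. Grothendieck, *Critères de compacité dans les espaces fonctionnels généraux*, Amer. J. Math. 74 (1952), 168–186.
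13. S. Hernández, S. Macario, *Dual properties in totally bounded Abelian groups*, Arch. Math. 80 (2003), 271–283.
14. M. G. Tkachenko, *Compactness type properties in topological groups*, Czechoslovak Math. J. 38 (1988), 324–341.
15. M. Tkachenko, *Self-duality in the class of precompact groups*, Topology Appl. 156 (2009), 2158–2165.
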